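# Maximum-Weight Induced Matchings in Weakly Chordal Graphs in $\tilde O(nm)$ Time, with Lower Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is *weakly chordal* if neither the graph nor its complement has an induced cycle of length five or more. This class contains the convex bipartite, chordal bipartite, chordal, permutation, and trapezoid graphs.

We compute a maximum-weight induced matching of a weakly chordal graph with $n$ vertices and $m$ weighted edges in $O(nm\log^2 n)$ time. The best previous bounds were $O(m^4)$ with weights and $O(m^3)$ without. For dense graphs, the exponent of $n$ drops from 8 to 3.

Already for chordal graphs, the weighted problem is as hard as triangle detection. The exponent 3 is therefore optimal for combinatorial algorithms, unless Boolean matrices can be multiplied combinatorially in truly subcubic time. For cocomparability graphs, even the unweighted problem is as hard as 4-clique detection.

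## 1 Introduction

**Problem Statement.** Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges, real edge weights $w(e)$, and no isolated vertices. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We treat an edge as a set of two vertices. An edge $e$ *dominates* the vertices in $N[e]$ and *misses* all others. Two edges are *independent* if each misses both endpoints of the other.

An *induced matching* is a set of pairwise independent edges. Equivalently, it is an independent set in the square $L(G)^2$ of the line graph. We want one of maximum total weight when $G$ is weakly chordal. No geometric representation or vertex ordering is supplied.

**Related Work and Motivation.** The problem is NP-hard in general [17], and it remains so in bipartite graphs [4]. It is polynomial in chordal graphs [4], cocomparability graphs [8], and weakly chordal graphs [5]. The standard argument shows that $L(G)^2$ belongs to the same class as $G$ and then runs an independent-set algorithm. This is slow, because $L(G)^2$ can have $\Theta(m^2)$ edges.

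Klemz and Rote [13] avoid this graph when $G$ is convex bipartite, and they solve the weighted problem in linear time. We ask how far such savings extend. Weakly chordal graphs are a natural target. The duality between induced matchings and chain covers extends from convex to chordal bipartite graphs [1]. With co-chordal subgraphs in place of chain subgraphs, it extends to all weakly chordal graphs [3].

**Previous Work.** Cameron, Sritharan, and Tang [5] proved that $L(G)^2$ is weakly chordal whenever $G$ is. Together with the algorithm of Hayward, Spinrad, and Sritharan [12], this solves the unweighted problem in $O(m^3)$ time. The weighted algorithm of Spinrad and Sritharan [16] gives $O(m^4)$. Without weights, the subclass of hhd-free graphs can be handled in $O(m^2)$ time [15], and chordal graphs in linear time [2].

For cocomparability graphs, applying the algorithm of Köhler and Mouatadid [14] to $L(G)^2$ takes $O(m^2)$ time. Habib and Mouatadid [9] state a bound of $O(nm)$, which we discuss in Section 6.

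**Our Contribution.** We give a deterministic $O(nm\log^2 n)$ algorithm for weakly chordal graphs. It only adds, subtracts, and compares weights.

Section 2 removes the edges of $G$ in at most $m$ steps and associates a vertex set, called a block, with each step. Section 3 shows that the blocks suffice as states of a dynamic program. It then rewrites this program as a greedy rule with signed increments.

Evaluating the rule directly takes $O(m^2)$ time. The main structural result, in Section 4, is that the matrix behind the rule is a signed sum of convex bipartite graphs. Their compact representations have total size $O(nm\log^2 n)$. Section 5 computes the steps in $O(nm)$ time, and Section 6 proves the lower bounds.

We build on the handles of Hayward [10] and on the recursive search for them in [12]. The greedy rule resembles Frank's algorithm for chordal graphs [7], whose increments are nonnegative.

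## 2 Elimination Sequences

We call a vertex set *connected* if it induces a connected subgraph. An edge $uv$ is a *co-pair* if the complement graph has no induced path with three or more edges between $u$ and $v$. We use three known facts about a weakly chordal graph.

- **(F1)** If it has an edge, it has a co-pair [11].
- **(F2)** After deleting an edge that is a co-pair, it is still weakly chordal [16].
- **(F3)** Let $H$ be a connected set with $|H|\ge2$ such that every edge inside $H$ dominates $N(H)$. Suppose that some connected set $J$, disjoint from $N[H]$, contains a neighbor of every vertex of $N(H)$. Such a set $H$ is a *handle*. Every co-pair of the subgraph induced by $H$ is then a co-pair of the whole graph [10, 12].

If $N(H)=\emptyset$, the conclusion of (F3) is immediate and $J$ is not needed.

**Lemma 1.** *Let $G'$ arise from $G$ by successively deleting co-pairs, and let $X\subseteq V$. Two edges in different components of $G'-X$ lie in different components of $G-X$. In particular, two edges of $G'$ are independent in $G'$ if and only if they are independent in $G$.*

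*Proof.* It suffices to consider the deletion of one co-pair $uv$. If the claim fails, then $u$ and $v$ lie in different components of $G'-X$ and have neighbors $a$ and $b$ there. So $a,u,v,b$ is an induced path in $G$. Then $u,b,a,v$ is an induced path in the complement, a contradiction. For the last statement, let $X$ contain everything except the endpoints of the two edges. ∎

Consider vertex sets $T_1,\dots,T_k$. Starting from $G_1=G$, define
$$F_t=E(G_t[T_t]),\qquad S_t=N_{G_t}(T_t),\qquad G_{t+1}=G_t-F_t .$$
We call the index $t$ a *step*. The sets form an *elimination sequence* if $G_{k+1}$ has no edges and the following conditions hold in $G_t$ for every $t$.

- **(E1)** $T_t$ is connected, $F_t\neq\emptyset$, and no two edges of $F_t$ are independent.
- **(E2)** Every edge of $F_t$ dominates $S_t$.
- **(E3)** If $S_t\ne\emptyset$, some connected set $J_t$ with at least two vertices is disjoint from $T_t\cup S_t$ and contains a neighbor of every vertex of $S_t$.

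Section 5 shows that every weakly chordal graph has such a sequence.

**Lemma 2.** *If $G_t$ is weakly chordal and step $t$ satisfies (E1)–(E3), then $G_{t+1}$ arises from $G_t$ by successively deleting co-pairs. Hence $G_{t+1}$ is weakly chordal.*

*Proof.* While edges remain inside $T_t$, let $H$ be a component that they form. By (E2), its neighborhood is $S_t$, and all its edges dominate $S_t$. By (F1), (E3), and (F3), it contains a co-pair of the whole graph. Delete this edge and apply (F2). ∎

The *block* $B_t$ is the component of $G-S_t$ that contains $T_t$. It is defined in the original graph, and $N(B_t)=S_t$. Neighborhoods without a subscript refer to $G$ through Section 4.

**Lemma 3.**

*(a) Every edge of $G[B_t]$ belongs to $F_1\cup\dots\cup F_t$. If $S_t\neq\emptyset$, then $J_t$ is disjoint from $B_t\cup S_t$.*

*(b) Let $r\in F_t$, and let $e$ belong to a later step. Then $e$ and $r$ are independent if and only if $e\cap S_t=\emptyset$.*

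*(c) Let $uv\in F_t$ and $p,q\in S_t$. If $pv$ and $qu$ are not edges of $G_t$, then $pq$ is an edge of $G_t$.*

*Proof.* (a) The set $T_t$ is a component of $G_t-S_t$. Every other edge of $G_t-S_t$, including an edge inside $J_t$, lies in a different component. By Lemma 1, such an edge is outside $B_t$.

(b) If $e$ meets $S_t$, use (E2). If $e$ avoids $S_t$ and is not independent of $r$, then $e\subseteq B_t$, contrary to (a).

(c) By (E2), $p$ is adjacent to $u$ and $q$ is adjacent to $v$. Suppose that $p$ and $q$ are nonadjacent. A shortest path between them through $J_t$ closes the path $p,u,v,q$ to an induced cycle of length at least five in $G_t$. ∎

## 3 Maximum-Weight Induced Matchings

Let $f(Y)$ be the maximum weight of an induced matching in $G[Y]$, where the empty matching is allowed. Let $\mathcal I_t$ be the family of maximal independent sets of $G_t[T_t]$.

Consider an induced matching in $G[B_t]$. If it contains an edge $e\in F_t$, its other edges avoid $N[e]$. Otherwise, the vertices of $T_t$ that it covers are pairwise nonadjacent, and so they lie in some $I\in\mathcal I_t$. Therefore
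$$f(B_t)=\max\Bigl\{\ \max_{I\in\mathcal I_t} f\bigl(B_t\setminus(T_t\setminus I)\bigr),\ \ \max_{e\in F_t}\ \bigl(w(e)+f(B_t\setminus N[e])\bigr)\Bigr\}.\tag{1}$$
We call the sets $B_t\setminus(T_t\setminus I)$ and $B_t\setminus N[e]$ the *branches* of step $t$. They create no new subproblems.

**Lemma 4.** *If a component of a branch of step $t$ contains an edge, it is a block $B_i$ with $i<t$. Every component of $G$ is a block.*

*Proof.* The set $K$ in question is a component of $G-X$, where $X$ is $S_t\cup(T_t\setminus I)$, or $N[e]$, or $\emptyset$. Let $i$ be the last step that has an edge $r$ inside $K$. In the first two cases, $K$ contains no edge of $F_t$, by the independence of $I$ or by (E1). Hence $i<t$ by Lemma 3(a).

Each vertex of $S_i$ is joined to $r$ by an edge of a step later than $i$. Thus $S_i\cap K=\emptyset$. It follows that $K\subseteq B_i$ and $S_i\subseteq X$. It remains to show $B_i\cap X=\emptyset$, which is trivial for $X=\emptyset$.

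*Case 1: $X=S_t\cup(T_t\setminus I)$.* Every $x\in X$ has a neighbor $y\notin X$ in $G_t$, either in $J_t$ or in $I$. Suppose that $x\in B_i$. Since $y\notin S_i$, the edge $xy$ lies inside $B_i$. It belongs to a step later than $i$, which contradicts Lemma 3(a).

*Case 2: $X=N[e]$.* The edges $e$ and $r$ are independent, so $e$ avoids $S_i$ by Lemma 3(b). If $B_i$ met $N[e]$, we would get $e\subseteq B_i$. This again contradicts Lemma 3(a). ∎

Finding the components of all branches would be expensive, and we avoid it as follows. Choose a *representative* edge $r_t\in F_t$ for every step. Define the *increments*
$$\delta_t=f(B_t)-\sum_{i<t,\ r_i\subseteq B_t}\delta_i ,$$
which may be negative. By Lemma 3(a), $f(B_t)$ is the sum of the increments of all representatives inside $B_t$. Since $f$ is additive over components, Lemma 4 gives
$$f(Y)=\sum_{i<t,\ r_i\subseteq Y}\delta_i\quad\text{for each branch $Y$ of step $t$},\qquad f(V)=\sum_{t=1}^k\delta_t .$$
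Substituting into (1), we obtain the greedy rule
$$\delta_t=\max\Bigl\{\ \max_{I\in\mathcal I_t}\bigl(-c_t(I)\bigr),\ \ \max_{e\in F_t}\bigl(w(e)-c_t(e)\bigr)\Bigr\}.\tag{2}$$
Here $c_t(I)$ sums $\delta_i$ over all $i<t$ for which $r_i$ avoids $S_t$ and meets $T_t\setminus I$. Likewise, $c_t(e)$ sums $\delta_i$ over all $i<t$ for which $r_i$ avoids $S_t$ and meets $N[e]$. In both cases, the conditions already force $r_i\subseteq B_t$.

**Lemma 5.** *Given $\delta_1,\dots,\delta_{t-1}$, the family $\mathcal I_t$ and all values $c_t(I)$ can be computed in $O(n|F_t|)$ time.*

*Proof.* The complement of $G_t[T_t]$ has no induced 4-cycle by (E1), and no longer induced cycle by Lemma 2. So it is chordal, and $\mathcal I_t$ is its family of maximal cliques. They can be listed in $O(|T_t|^2)=O(n|F_t|)$ time. They can also be arranged in a clique tree, in which the sets containing any given vertex form a subtree [19].

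Fix $y\in T_t$ and root the tree at a set containing $y$. Each set $I$ that does not contain $y$ has a vertex that is absent from its parent. This vertex occurs only in $I$ and its descendants, none of which contains $y$. It is therefore a neighbor of $y$ in $G_t[T_t]$. Different sets $I$ give different neighbors. Summing over $y$, we get $\sum_I|T_t\setminus I|\le 2|F_t|$.

We can thus afford to scan, for each $I$, all edges of $G$ incident to $T_t\setminus I$. ∎

To describe the remaining quantities, define the matrix
$$\Lambda(t,e)=[\,e\cap S_t=\emptyset\,],$$
where brackets denote the truth value 0 or 1. An edge that is independent of $e\in F_t$ avoids $S_t$. Hence Lemma 3(b) yields
$$c_t(e)=\sum_{i<t}\delta_i\,\Lambda(t,r_i)\;-\;\sum_{i<t}\delta_i\,\Lambda(i,e).\tag{3}$$
The first sum runs along a row of $\Lambda$, and the second along a column.

## 4 Decomposition into Convex Bipartite Graphs

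A *layer* consists of a list of steps in increasing order and, for some edges of $G$, one interval of this list. It is the compact representation of a convex bipartite graph between edges and steps. Its *size* is the length of the list plus the number of intervals. Its matrix has a 1 at $(t,e)$ if $t$ lies in the interval of $e$, and a 0 otherwise.

**Lemma 6.** *Suppose that $\Lambda$ is given as a sum of layers with signs $\pm1$ and total size $s$. Then all values (3) can be computed in $O(s+m)$ time, even though $\delta_t$ becomes known only after the values for step $t$.*

*Proof.* Every step stores its positions in the lists, and every edge stores its intervals.

For each layer, keep the prefix sums of the increments that are already known. The contribution of the layer to a column sum is a difference of two prefix sums.

For the row sums, keep a difference array along the list. When $\delta_t$ becomes known, add it at the first unprocessed position in the interval of $r_t$, if there is one, and subtract it just after the interval. When a step is reached, the running total of the array is the contribution of the layer to its row sum.

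Each list entry and each interval is used a constant number of times. ∎

Write $r_t=u_tv_t$. Let $P_t$ be the set of vertices of $S_t$ that are not adjacent to $v_t$ in $G_t$. Let $Q_t$ be the set of those not adjacent to $u_t$ in $G_t$. We name the endpoints so that
$$|Q_t|\le|P_t| .$$
By (E2), $P_t\subseteq N(u_t)$. The following lemma is the source of convexity.

**Lemma 7.** *Fix vertices $u$ and $p$, and consider the steps $t$ with $u_t=u$ and $p\in P_t$, in increasing order. For every vertex $a$, the steps with $a\in Q_t$ are consecutive in this list.*

*Proof.* Let $i<j$ be two steps in the list. We first show that $B_i\subseteq B_j$.

Suppose that $v_i\in S_j$. The edge $uv_i$ was deleted in step $i$, so $v_i\in Q_j$. By Lemma 3(c), $pv_i$ is an edge of $G_j$, and hence of $G_i$. This contradicts $p\in P_i$. Therefore $r_i=uv_i$ avoids $S_j$ and lies inside $B_j$.

Next suppose that some $s\in S_j$ lies in $B_i$. Let $y\in J_j$ be a neighbor of $s$ in $G_j$. The edge $sy$ belongs to a step later than $i$. By Lemma 3(a), $y\notin B_i$, and so $y\in S_i$. Then $y$ is adjacent to $r_i\subseteq B_j$. This is impossible, because $J_j$ is disjoint from $B_j\cup S_j$. Thus $B_i$ avoids $S_j$, and $B_i\subseteq B_j$.

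Now let $i<j<l$ be in the list, and let $a\in Q_i\cap Q_l$. The vertex $a$ is adjacent to $v_i\in B_j$, so $a\in B_j\cup S_j$. It is not in $B_j$, because $B_j\subseteq B_l$ and $a\in S_l$. It is not adjacent to $u$ in $G_i$, and hence not in $G_j$. Therefore $a\in Q_j$. ∎

**Lemma 8.** *The matrix $\Lambda$ is a signed sum of layers of total size $O(nm\log^2 n)$. They can be constructed within the same time bound.*

*Proof.* Let $A_t=S_t\setminus Q_t$. This is the neighborhood of $u_t$ in $G_{t+1}$. Fix an order of the endpoints of each edge $ab$. Then
$$\begin{aligned}\Lambda(t,ab)={}&1-[a\in S_t]-[b\in S_t]\\&+[a\in A_t][b\in S_t]+[a\in Q_t][b\in A_t]+[a\in Q_t][b\in Q_t].\end{aligned}$$

The constant term is one layer. For the next two terms, use one layer per vertex $x$. Its list contains the steps with $x\in S_t$, and every edge at $x$ receives the whole list.

For the fourth term, use one layer per pair of vertices $(u,b)$. Its list contains the steps with $u_t=u$ and $b\in S_t$. If $ua\in E$, the edge $ab$ receives the prefix of steps that precede the deletion of $ua$. The fifth term is handled in the same way, with $a$ and $b$ exchanged and $Q_t$ in place of $S_t$.

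So far, each step occurs in $O(n)$ lists and each edge has $O(n)$ intervals. The prefixes can be found by binary search.

For the last term, fix a vertex $u$ and a power of two $d$. Consider the steps with $u_t=u$ and $d\le|Q_t|<2d$. There are at most $\deg u$ of them. Each of their sets $P_t$ contains at least $d$ neighbors of $u$. Hence some vertex $p$ belongs to $P_t$ for at least a fraction $d/\deg u$ of these steps. Form a list from the steps with $p\in P_t$, and repeat with the remaining steps. This produces $O((\deg u/d)\log n)$ lists.

By Lemma 7, each vertex $a$ belongs to $Q_t$ on an interval of such a list. The edge $ab$ receives the intersection of the intervals of $a$ and $b$. If the intersection is nonempty, then at the step where the later of the two intervals starts, the other vertex is in $Q_t$. Thus at most $2dn$ edges receive an interval, and we can enumerate them in $O(dn)$ time.

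For fixed $u$ and $d$, the total size is $O(n\deg u\cdot\log n)$. Summing over $u$ and the $O(\log n)$ values of $d$ gives the bound. Choosing the vertices $p$ with counters, and finding the intervals of the vertices, takes $O(n)$ amortized time per step. ∎

## 5 Computing an Elimination Sequence

Algorithm 1 works on a *current graph*, which is initially $G$. In this section, adjacency and neighborhoods refer to the current graph. A deleted edge disappears from all sets. The *components* of an edge set are the vertex sets of the components of the graph formed by these edges.

We call Eliminate on each component of $G$, with no vertex marked. A call Eliminate$(C)$ deletes all edges inside $C$ and no others. The marks prevent an edge from being tested twice against the same vertex.

```
Algorithm 1: Elimination sequence

Eliminate(C):
    for each unmarked vertex y outside C:                    ▷ Phase 1
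        mark y
        for each component C' ≠ C of the edges inside C that miss y:
            Eliminate(C')
    Untangle(the set of all edges inside C)                  ▷ Phase 2
    if edges remain inside C:                                ▷ Phase 3
        output the set of their endpoints, and delete these edges
    remove the marks that were set in Phase 1

Untangle(F):
    W := the set of endpoints of the edges in F
    for each unmarked x in W:
        mark x
        move the edges that miss x from F into a new set F'
        if F' is not empty:
            for each unmarked neighbor x' of x in W:
                mark x'
                for each component C' of the edges in F' that miss x':
                    Eliminate(C')
            Untangle(F')
            remove the marks from these neighbors x'
    remove the marks from these vertices x
```

**Lemma 9.** *Algorithm 1 outputs an elimination sequence.*

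*Proof.* We use induction along the execution. All earlier outputs satisfy (E1)–(E3). By Lemmas 1 and 2, independence between surviving edges therefore never changes.

*The marks.* At the start of each call, and of each iteration of the loop over $x$, every marked vertex $y$ satisfies one of two conditions for the edge set being processed:

1. No edge of the set is independent of an edge at $y$.
2. Every edge of the set misses $y$.

Indeed, when a vertex is marked, the edges that dominate it satisfy the first condition, and the edges that miss it satisfy the second. After the test, the algorithm never processes the two kinds together. Both conditions survive deletions and pass to subsets. In particular:

> (∗) If two edges of the set are independent, their endpoints are unmarked.

*The invariant.* At the start of Eliminate$(C)$, the set $C$ is connected. If $N(C)\ne\emptyset$, there is a connected set $J$ with at least two vertices that is disjoint from $N[C]$ and contains a neighbor of every vertex of $N(C)$. This holds for the initial calls. The set $N(C)$ and the edges incident to $J$ do not change during the call.

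*Phase 1.* Each $C'$ is a component of the subgraph induced by $C\setminus N(y)$. The invariant holds for $C'$ with $J\cup\{y\}$ if $y\in N(C)$, and with $J$ otherwise.

After this phase, every edge $e$ inside $C$ dominates every $y\in N(C)$. If $y$ was unmarked, the edges that miss $y$ have been deleted. If $y$ was marked at the start, it cannot satisfy condition 2, since it has a neighbor in $C$. So $e$ is not independent of an edge $yj$ with $j\in J$. As $e$ misses $j$, it dominates $y$.

*Phase 2.* Call a set of edges inside $C$ *closed* if it contains every edge inside $C$ that is independent of one of its members. The first argument of Untangle is closed. Suppose that $F$ is closed at the start of the iteration for $x$. No edge at $x$ is deleted during this iteration.

Suppose that an edge of $F'$ misses $x'$. It is then independent of $g=xx'$, so $g\in F\cup F'$. Every edge inside $C$ that is independent of $g$ therefore lies in $F\cup F'$. Since such an edge misses $x$, it lies in $F'$. Thus each $C'$ is a component of the subgraph induced by $C\setminus N[g]$. The edge $g$ dominates $N(C)$, so the invariant holds for $C'$ with $J=g$.

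After the loop over $x'$, the set $F'$ is closed. Otherwise, some surviving $e\in F'$ is independent of an edge $e'\in F$. Since $e'$ dominates $x$, it has an endpoint $x'\in W$ adjacent to $x$. By (∗), $x'$ was unmarked at the start of the iteration. But $e$ misses $x'$, so $e$ has been deleted, a contradiction. As $F\cup F'$ and $F'$ are closed, so is $F$.

We claim that no two independent edges $e,e'$ of the argument survive Untangle. If one is moved to a set $F'$, then so is the other, because $F'$ is closed. The claim then follows by induction. Otherwise, both stay in $F$ throughout. By (∗), an endpoint $x$ of $e'$ gets its iteration. In that iteration $e$ is moved, a contradiction.

*Phase 3.* No two of the remaining edges are independent, so they form a connected graph. They dominate $N(C)$, which is therefore the neighborhood of the output set. Together with $J$, this gives (E1)–(E3). ∎

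**Lemma 10.** *Algorithm 1 takes $O(nm)$ time.*

*Proof.* With an adjacency matrix, testing whether an edge misses a vertex takes constant time. After such a test, the vertex stays marked until the edge has been deleted or has left every set that will still be tested. So there are at most $nm$ tests. The components of the edges that miss a vertex can be found in time linear in their number.

The edge sets passed to Eliminate are distinct, and any two of them are nested or disjoint. The same holds for the nonempty sets $F'$. Hence there are $O(m)$ calls. In each of the two families, a nested set loses at least one vertex, so the recursion depth is $O(n)$. Apart from the tests and the recursion, a call takes time $O(n)$ plus the size of its edge set. These costs sum to $O(nm)$. ∎

We can now assemble the algorithm. Compute an elimination sequence, and find each $S_t$ in $O(n|F_t|)$ time. Construct the layers of Lemma 8. Evaluate (2) for $t=1,\dots,k$, using Lemmas 5 and 6. The optimum is $\sum_t\delta_t$.

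To recover the matching, record for each step the branch that attains the maximum. Start from the components of $G$ and follow the recorded branches, selecting $e$ whenever the branch is $B_t\setminus N[e]$. The components of a branch are found by a graph search. Each is identified by the last step among its edges, as in Lemma 4. The visited blocks are distinct and pairwise nested or disjoint, so there are $O(n)$ searches.

**Theorem 1.** *A maximum-weight induced matching of an edge-weighted weakly chordal graph can be computed deterministically in $O(nm\log^2 n)$ time.*

## 6 Lower Bounds

As usual, "combinatorial" is an informal term for algorithms that do not use algebraic fast matrix multiplication. A combinatorial $O(N^{3-\varepsilon})$ algorithm for detecting triangles in $N$-vertex graphs would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication [18]. The recent progress in [6] saves only a subpolynomial factor. To our knowledge, no combinatorial algorithm detects 4-cliques in $O(N^{4-\varepsilon})$ time either. The two reductions below are unconditional.

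**Chordal graphs.** Let $\Gamma$ be a graph with $N$ vertices. Form a clique on $V(\Gamma)$. An edge of this clique has weight $N$ if it belongs to $\Gamma$, and weight 0 otherwise. For each $z\in V(\Gamma)$, add two new vertices and an edge $z'z''$ of weight 1. Join $z'$, by edges of weight 0, to all clique vertices $x$ with $xz\notin E(\Gamma)$. The result is chordal, since we can eliminate the vertices $z''$ and then the vertices $z'$ as simplicial vertices.

An induced matching contains at most one clique edge. Without an edge of weight $N$, its weight is at most $N$. An edge $xy$ of weight $N$ is independent of $z'z''$ exactly if $z$ is a common neighbor of $x$ and $y$ in $\Gamma$. So the optimum exceeds $N$ if and only if $\Gamma$ contains a triangle.

**Theorem 2.** *Triangle detection on $N$ vertices reduces in $O(N^2)$ time to maximum-weight induced matching in a chordal graph with $3N$ vertices and weights in $\{0,1,N\}$.*

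Thus, under the conjecture on Boolean matrix multiplication, Theorem 1 is optimal for combinatorial algorithms on dense graphs, up to a factor $n^{o(1)}$. Extending the linear-time algorithm of [2] or [13] to weighted chordal graphs would detect triangles in $O(N^2)$ time.

**Cocomparability graphs.** We now reduce from 4-clique detection in $\Gamma$, without using weights. Let $q$ be the smallest power of two with $q^2\ge2N$, and split the field $\mathbb F_q$ into two halves. In the plane $\mathbb F_q^2$, assign to the vertices $x$ of $\Gamma$ distinct lines $\ell_x$ and distinct parabolas $\pi_x$ of the forms
$$\eta=a\xi+b\qquad\text{and}\qquad \eta=\xi^2+c\xi+d+\sigma .$$
The coefficients $a$ come from the first half of the field, and the coefficients $c$ from the second. The *shift* $\sigma$ is common to all parabolas.

Two lines share at most one point, and so do two parabolas. A line and a parabola meet where $\xi^2+(a+c)\xi=b+d+\sigma$. The left side is an $\mathbb F_2$-linear function of $\xi$ with a kernel of size two, so its image is a hyperplane. Let $\Sigma$ consist of 0 and an $\mathbb F_2$-basis of $\mathbb F_q$. For any given line and parabola, some $\sigma\in\Sigma$ puts the right side into this hyperplane. The two curves then share two points.

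We build a partial order with six levels $L_1,\dots,L_6$, each an antichain.

- $L_1$ consists of the points, and $L_2$ of the $2N$ curves. A point is below the curves that pass through it.
- $L_3$ consists of two copies $X$ and $Y$ of $V(\Gamma)$. An element $x\in X$ is above $\ell_x$ and above $\pi_y$ for all its neighbors $y$. An element $y\in Y$ is above $\pi_y$ and above $\ell_x$ for all its neighbors $x$.
- $L_6,L_5,L_4$ are an upside-down copy of $L_1,L_2,L_3$, with their own shift.
- An element of $L_3$ is below an element of $L_4$ if the corresponding vertices are adjacent in $\Gamma$.
- All of $L_i$ is below all of $L_j$ for $j\ge i+2$. This ensures transitivity.

Let $G$ be the incomparability graph. Each level is a clique of $G$ and meets at most one edge of an induced matching. An induced matching of size six therefore consists of one pair inside each level, with each pair completely below the next.

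The pair in $L_2$ must share two points, so it consists of a line and a parabola. Among the curves, two elements of $X$ have only parabolas below both, and two elements of $Y$ have only lines. Hence the pair in $L_3$ consists of some $x\in X$ and some $y\in Y$. They have a curve below both only if they are adjacent in $\Gamma$, and then the curves below both are exactly $\ell_x$ and $\pi_y$.

The same argument applies to $L_4$. The pairs in $L_3$ and $L_4$ thus form a 4-clique of $\Gamma$. Conversely, every 4-clique yields an induced matching of size six for a suitable choice of the two shifts from $\Sigma$.

**Theorem 3.** *Detecting a 4-clique on $N$ vertices reduces, in $O(N^2\log^2N)$ time, to $O(\log^2N)$ instances of the following problem: does a given cocomparability graph with $O(N)$ vertices have an induced matching of size six?*

For combinatorial algorithms, the exponent in the $O(m^2)$ bound for cocomparability graphs is therefore optimal unless 4-cliques can be detected in $O(N^{4-\varepsilon})$ time. The $O(nm)$ bound stated in [9] would detect them combinatorially in $O(N^3\log^2N)$ time. We regard this as evidence that this bound does not hold as stated, although we have not located an error in its analysis.

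## 7 Outlook: Duality

Klemz and Rote [13] ask for a fast algorithm for the dual of the weighted problem. Our algorithm does not produce a dual solution. Its increments add up to the optimum, but they can be negative, so they are not the weights of a cover. It would be interesting to convert them into a minimum weighted cover by co-chordal subgraphs in $\tilde O(nm)$ time.

Our optimality statement concerns weighted dense graphs. It remains open whether $\tilde O(m^{3/2})$ time suffices for sparse weakly chordal graphs, and whether the unweighted problem is easier, as it is for chordal graphs.

## References

1. A. Abueida, A. H. Busch, R. Sritharan. A min–max property of chordal bipartite graphs with applications. *Graphs Combin.* 26, 2010.
2. A. Brandstädt, C. T. Hoàng. Maximum induced matchings for chordal graphs in linear time. *Algorithmica* 52, 2008.
3. A. H. Busch, F. F. Dragan, R. Sritharan. New min-max theorems for weakly chordal and dually chordal graphs. *COCOA*, 2010.
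4. K. Cameron. Induced matchings. *Discrete Appl. Math.* 24, 1989.
5. K. Cameron, R. Sritharan, Y. Tang. Finding a maximum induced matching in weakly chordal graphs. *Discrete Math.* 266, 2003.
6. P. Cui, Y. Liu, D. P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.
7. A. Frank. Some polynomial algorithms for certain graphs and hypergraphs. *Proc. 5th British Combinatorial Conference*, 1975.
8. M. C. Golumbic, M. Lewenstein. New results on induced matchings. *Discrete Appl. Math.* 101, 2000.
9. M. Habib, L. Mouatadid. Maximum induced matching algorithms via vertex ordering characterizations. arXiv:1707.01245, 2017.
10. R. B. Hayward. Meyniel weakly triangulated graphs I: Co-perfect orderability. *Discrete Appl. Math.* 73, 1997.
11. R. B. Hayward, C. T. Hoàng, F. Maffray. Optimizing weakly triangulated graphs. *Graphs Combin.* 5, 1989.
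12. R. B. Hayward, J. P. Spinrad, R. Sritharan. Improved algorithms for weakly chordal graphs. *ACM Trans. Algorithms* 3(2), 2007.
13. B. Klemz, G. Rote. Linear-time algorithms for maximum-weight induced matchings and minimum chain covers in convex bipartite graphs. arXiv:1711.04496, 2017.
14. E. Köhler, L. Mouatadid. A linear time algorithm to compute a maximum weighted independent set on cocomparability graphs. *Inform. Process. Lett.* 116, 2016.
15. C. M. Krishnamurthy, R. Sritharan. Maximum induced matching problem on hhd-free graphs. *Discrete Appl. Math.* 160, 2012.
16. J. Spinrad, R. Sritharan. Algorithms for weakly triangulated graphs. *Discrete Appl. Math.* 59, 1995.
17. L. J. Stockmeyer, V. V. Vazirani. NP-completeness of some generalizations of the maximum matching problem. *Inform. Process. Lett.* 15, 1982.
18. V. Vassilevska Williams, R. R. Williams. Subcubic equivalences between path, matrix, and triangle problems. *J. ACM* 65, 2018.
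19. J. R. S. Blair, B. Peyton. An introduction to chordal graphs and clique trees. In *Graph Theory and Sparse Matrix Computation*, Springer, 1993.
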